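# The critical dimension for Hölder regularity of nonlinear subdiffusion systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider strongly coupled subdiffusion systems $\partial_t^\alpha(u-u_0)-\operatorname{div}(A(x)D\varphi(u))=f$, where $0<\alpha<1$, $A$ is measurable, and $\varphi:\mathbb R^n\to\mathbb R^n$ is strongly monotone and Lipschitz. We determine the exact range of space dimensions in which a De Giorgi–Nash theorem holds for this class. If $N\le N_*(\alpha)$, weak solutions are bounded and Hölder continuous, without smallness conditions on the data or the ellipticity ratio. The same holds for distributed order derivatives. If $N>N_*(\alpha)$, a system with smooth $\varphi$ and smooth data blows up in finite time. The number $N_*(\alpha)$ is expressed through the argument of $\Gamma(\beta+\alpha)/\Gamma(\beta)$. It tends to $2$ as $\alpha\to1$ and is of order $\alpha^{-3}$ as $\alpha\to0$.

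## 1. Introduction and main results

This article determines when the Hölder theory for subdiffusion equations remains true for systems of the form

$$\partial_t\big(k*(u-u_0)\big)-\operatorname{div}\big(A(x)D\varphi(u)\big)=f\ \text{ in }\Omega_T=(0,T)\times\Omega,\qquad u=0\ \text{ on }(0,T)\times\partial\Omega. \tag{1.1}$$

The domain $\Omega\subset\mathbb R^N$ is bounded, $u$ takes values in $\mathbb R^n$, and $*$ is convolution in time on the positive half-line. The elliptic operator acts on each component of $\varphi(u)$, so the equations are coupled in the highest order terms.

For scalar equations with measurable coefficients, Zacher proved the weak Harnack inequality and Hölder continuity in the time-fractional case [21, 22]. Kubica, Ryszewska and Zacher extended both to a large class of kernels [6]. The full Harnack inequality fails for $N\ge2$ [2] and holds for $N=1$ [15]. A main purpose of these estimates is to exclude singularities in quasilinear problems [23]. Their proofs use truncations and powers of the solution, which are not available for systems. Solvability of systems can be treated by monotone operator methods [4], and weakly coupled systems are studied in [3, 7]. We know of no earlier theorem on everywhere regularity for strongly coupled nonlinear subdiffusion systems.

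With the usual time derivative, uniformly parabolic systems can develop singularities [16], even in the plane [11]. Positive results require low dimension [13], a restricted ellipticity ratio [5], or special structure, such as $\varphi=\nabla\Phi$ with $\Phi$ radial [20]. We show that memory can replace these restrictions, up to a sharp threshold.

Fix $\alpha\in(0,1)$ and $0<\nu\le\Lambda$. Our assumptions are the following.

- **(K)** $k(t)=\int\frac{t^{-\alpha'}}{\Gamma(1-\alpha')}\,d\mu(\alpha')$, where $\mu\ne0$ is a finite positive measure on $(0,\alpha]$.
- **(H1)** $A$ is measurable and symmetric, and $\nu|\xi|^2\le(A(x)\xi|\xi)\le\Lambda|\xi|^2$.
- **(H2)** $\varphi(0)=0$, $(\varphi(y)-\varphi(y')|y-y')\ge\nu|y-y'|^2$ and $|\varphi(y)-\varphi(y')|\le\Lambda|y-y'|$.
- **(H3)** $M:=\|u_0\|_{L_\infty(\Omega)}+\|f\|_{L_\infty(\Omega_T)}+\|t\partial_tf\|_{L_\infty(\Omega_T)}<\infty$.

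The Dirac measure at $\alpha$ gives the Caputo derivative. Under (K) there is a nonnegative kernel $l$ with $k*l=1$. Its Laplace transform is $1/\mathfrak s$, where $\mathfrak s(z)=\int z^{\alpha'}d\mu(\alpha')$.

Let $L$ be the Dirichlet realisation of $-\operatorname{div}(AD\,\cdot)$ in $L_2(\Omega)$. We call $u\in L_2(\Omega_T)$ a *weak solution* if $l*\varphi(u)\in L_2((0,T);D(L))$ and

$$u+L\big(l*\varphi(u)\big)=g,\qquad g:=u_0+l*f. \tag{1.2}$$

Convolution with $l$ shows that this includes all solutions in the energy class. There is exactly one weak solution (Lemma 2.4).

To define the critical dimension, put $b_0=\frac{1-\alpha}2$ and

$$m(\beta)=\frac{\Gamma(\beta+\alpha)}{\Gamma(\beta)},\qquad \theta(b)=\sup_{\eta>0}\ \arg m(b+i\eta),$$

$$N_*(\alpha)=2+\max_{0<b\le b_0}\ \frac{2(1-\alpha-b)}{\alpha\sin^2(\theta(b)/2)}. \tag{1.3}$$

**Theorem 1.1.** *Let $N\le N_*(\alpha)$, and assume (K) and (H1)–(H3). Then the weak solution of (1.1) satisfies $\|u\|_{L_\infty(\Omega_T)}\le CM$. For every compact set $V\subset(0,T]\times\Omega$,*

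$$\|u\|_{C^{0,\varepsilon}(V)}\le C_VM.$$

*The constants $C$ and $\varepsilon>0$ depend only on $N,\alpha,\mu,T,\nu,\Lambda$. The constant $C_V$ depends also on $V$ and $\Omega$.*

The restriction on $N$ is sharp for every $\alpha$.

**Theorem 1.2.** *Let $N>N_*(\alpha)$, $k(t)=t^{-\alpha}/\Gamma(1-\alpha)$, $A=I$, $\Omega=B_1(0)$, $T=1$ and $u_0=0$. There exist $n\in\mathbb N$, a map $\varphi\in C^\infty(\mathbb R^n;\mathbb R^n)$ satisfying (H2) for some $\nu,\Lambda$, and $f\in C^\infty([0,1]\times\overline\Omega;\mathbb R^n)$ with the following property. The solution of (1.1) is smooth for $t<1$, and $|u(t,0)|\to\infty$ as $t\to1$.*

**Remark 1.1.** By Lemma 2.1,

$$\frac{1-\alpha}{\alpha\sin^2(\pi\alpha/4)}\le N_*(\alpha)-2\le\frac{2(1-\alpha)}{\alpha\sin^2(\pi\alpha/4)},\qquad N_*(\alpha)>\frac4\alpha-2. \tag{1.4}$$

In three dimensions all these systems are therefore regular if $\alpha\le0.8$, while blow-up occurs if $\alpha\ge0.85$. The value $4/\alpha-2$ is the one suggested by the scaling of the unweighted $H^{-1}$ estimate for $\partial_tu$. It is never the true threshold. For $\alpha=1/4$ it equals $14$, whereas $N_*(1/4)>80$.

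**Remark 1.2.** Theorem 1.1 includes gradients $\varphi=\nabla\Phi$ satisfying (H2). The map in Theorem 1.2 is not claimed to be a gradient, and the proof gives no explicit bound for $n$.

Formula (1.3) can be motivated as follows. Take the Caputo kernel, $A=I$ and $P=l*\varphi(u)$. Up to the data, $u=\Delta P$ and $\varphi(u)=\partial_t^\alpha P$. Monotonicity thus requires $(\Delta P_t|\partial_t^\alpha P_t)\ge0$. For a complex mode $P_t=(1-t)^{-\beta}|x|^{-z}$ this reads
$$\operatorname{Re}\big(z(z+2-N)\overline{m(\beta)}\big)\ge0.$$
The mode has critical size if $\operatorname{Re}z=2(1-\alpha-b)/\alpha$, where $b=\operatorname{Re}\beta$. Strictly monotone modes of critical size exist for all $b\in(0,b_0]$ precisely when $N>N_*(\alpha)$. A single value of $b$ without such a mode yields an a priori estimate. If there is no such value, the modes can be assembled into a singular solution.

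Several ingredients have classical precedents. Differentiation in time is used in [13], singular weights combined with a contraction argument in [5], and the passage from monotone maps to contractions in [10]. Complex powers occur in the counterexamples of [9]. Constructing the solution first and the nonlinearity afterwards follows [11, 19].

Section 2 collects auxiliary results. Theorem 1.1 is proved in Section 3 and Theorem 1.2 in Section 4. The appendix contains the proofs of two lemmas on special functions.

## 2. Preliminaries and auxiliary results

### 2.1. Properties of the symbol $m$

In the reversed time $s=1-t$, the derivative of order $\alpha$ becomes
$$\mathcal Dp(s)=-\int_0^\infty\frac{h^{-\alpha}}{\Gamma(1-\alpha)}\,p'(s+h)\,dh.$$
The Beta integral gives

$$\mathcal Ds^{-\beta}=m(\beta)s^{-\beta-\alpha},\qquad\operatorname{Re}\beta>-\alpha. \tag{2.1}$$

For $b\ge0$ and $\eta>0$, the product formula for $\Gamma$ yields

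$$\vartheta(b,\eta):=\arg m(b+i\eta)=\int_{E_b}\frac{\eta\,dy}{y^2+\eta^2}\in\Big(0,\frac\pi2\Big),\qquad E_b=\bigcup_{j\ge0}[b+j,\,b+j+\alpha]. \tag{2.2}$$

In particular $\vartheta(b,\eta)\to\pi\alpha/2$ as $\eta\to\infty$. The function
$$H(\beta)=\frac{m'(\beta)}{m(\beta)}=\sum_{j\ge0}\Big(\frac1{\beta+j}-\frac1{\beta+j+\alpha}\Big)$$
satisfies $\partial_\eta\vartheta=\operatorname{Re}H(b+i\eta)$. By the reflection formula,

$$H(\beta)+H(2b_0-\beta)=\frac{2\pi\sin\pi\alpha}{\cos\pi\alpha+\cos2\pi(\beta-b_0)}. \tag{2.3}$$

**Lemma 2.1.** *We have $\theta(b_0)=\pi\alpha/2$ and $\theta(0+)=\pi/2$. The maximum in (1.3) is attained, and (1.4) holds.*

*Proof.* By (2.3), $\vartheta(b_0,\cdot)$ is increasing, so $\theta(b_0)=\pi\alpha/2$. Since $\theta\ge\pi\alpha/2$, the first two inequalities in (1.4) follow. From (2.2) we get $|\partial_b\vartheta|\le1/(2b)$ and, for $b\le b_0$,

$$\arctan\frac\eta b-\arctan\frac\eta\alpha\le\vartheta(b,\eta)\le\frac\pi2-\arctan\frac b\eta-c\min\{\eta,1\}. \tag{2.4}$$

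Hence $\theta$ is continuous, $\theta(0+)=\pi/2$, and $\theta(b)\le\pi/2-c\sqrt b$. The quotient in (1.3) therefore tends to $4(1-\alpha)/\alpha$ as $b\to0$, and exceeds this value for small $b>0$. ∎

Write $\bar b=1-\alpha-b$. If $N>N_*(\alpha)$ and $0\le b<1-\alpha$, define $\theta_N(b)\in(0,\pi/2)$ by

$$(N-2)\sin^2\big(\theta_N(b)/2\big)=2\bar b/\alpha. \tag{2.5}$$

Then $\theta_N$ is decreasing, and $\theta_N<\theta$ on $(0,b_0]$. The next two lemmas are proved in the appendix. They allow us to pass from monotonicity of derivatives to monotonicity of finite differences.

**Lemma 2.2.** *Let $N>N_*(\alpha)$, $0\le b<1-\alpha$ and $\theta_N(b)\ge\pi\alpha/2$. Then $\vartheta(b,\eta)>\theta_N(b)$ for some $\eta\in(0,3\bar b]$.*

**Lemma 2.3.** *Let $I_\lambda(z)=(1-\lambda^z)/z$, where $0\le\lambda<1$, and let $\eta>0$. The function $x\mapsto\arg I_\lambda(x-i\eta)$ is nonincreasing on $[\eta/3,\infty)$ and takes values in $[0,\pi/2]$ there.*

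### 2.2. A fixed point formulation

Let $B$ be the inverse of the operator $l*$ in $L_2(\Omega_T)$. For $\operatorname{Re}z>0$ we have $|\arg\mathfrak s(z)|\le\pi\alpha/2$. The spectral theorem and the Laplace transform show that $B+L$ is invertible on the intersection of the two domains. They also show that
$$\mathcal C=(B-L)(B+L)^{-1}$$
has norm at most $1$. It is the causal operator with symbol $2\mathfrak s(z)(\mathfrak s(z)+L)^{-1}-I$.

The equation $u+L(l*v)=g$ means that $v=Bp$ and $u=g-Lp$ for some $p$. Consequently,

$$u+L(l*v)=g\quad\Longleftrightarrow\quad v+u=\mathcal C(v-u)+(I+\mathcal C)g. \tag{2.6}$$

By (H2), $\varphi+I$ is a bi-Lipschitz bijection. The map $\Psi=(\varphi-I)\circ(\varphi+I)^{-1}$ vanishes at $0$ and is Lipschitz with a constant $\varkappa=\varkappa(\nu,\Lambda)\in(0,1)$. So (2.6) and Banach's fixed point theorem give the following.

**Lemma 2.4.** *A function $u$ is a weak solution if and only if $e=\varphi(u)+u$ satisfies $e=\mathcal C\Psi(e)+(I+\mathcal C)g$. This equation has exactly one solution in $L_2(\Omega_T)$.*

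### 2.3. Linear estimates

We use four known facts. The constants in the first two depend only on $N,\nu,\Lambda$, unless indicated.

**(F1)** The kernels of $e^{-\tau L}$ and $\tau Le^{-\tau L}$ are bounded in modulus by $C\tau^{-N/2}e^{-c|x-y|^2/\tau}$ [1, 14]. For $\Omega'\Subset\Omega$, $\tau\le1$ and small $\varepsilon>0$, we have $\|e^{-\tau L}w\|_{C^{0,\varepsilon}(\Omega')}\le C(\Omega')\tau^{-\varepsilon/2}\|w\|_\infty$ [12].

**(F2)** Let $N\ge3$, and extend $A$ by $\nu I$. The fundamental solution $G$ with pole $x_0$ is comparable to $|x-x_0|^{2-N}$. Its truncations $\min\{G,j\}$ are supersolutions in $H^1_{loc}$ [8].

**(F3)** An operator of norm $C_i$ on $L_2(\rho_i)$, $i=0,1$, has norm at most $C_0^{1-\epsilon}C_1^\epsilon$ on $L_2(\rho_0^{1-\epsilon}\rho_1^\epsilon)$ [18].

**(F4)** Let $\mathcal H$ be a Hilbert space and $\omega_0>\pi/2$. Let $F$ be a bounded holomorphic $\mathcal B(\mathcal H)$-valued function on $\{|\arg z|<\omega_0,\ |z|>R\}$. For $|\gamma|<1$, the causal operator with symbol $F$ has norm at most $C(R,\omega_0,\gamma)\sup\|F\|$ on $L_2((0,1),(1-t)^\gamma dt;\mathcal H)$.

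For $\gamma=0$, (F4) is Plancherel's theorem on the line $\operatorname{Re}z=2R$. Deforming the contour shows that the kernel is $O(1/t)$ on $(0,1)$. The weighted case then follows from Stein's theorem on power weights [17], whose proof uses only these two properties.

## 3. Proof of the Hölder regularity

### 3.1. Normalisation and a weighted estimate

If $N\ge3$, let $b$ be a maximiser in (1.3), and put $\sigma=\cos\theta(b)$ and $a=(N-2)\sigma$. If $N\le2$, put $b=b_0$ and $\sigma=a=0$, and read $G^\sigma$ as $1$. Set
$$\gamma=2b+\alpha-1\in(\alpha-1,0],\qquad q=\frac{N-a}2.$$
For $N\ge3$ we have $q=1+(N-2)\sin^2(\theta(b)/2)$. Thus the assumption $N\le N_*(\alpha)$ gives, in all cases,

$$\alpha q\le1-\gamma. \tag{3.1}$$

Given $t_0\in(0,T]$, replace $u$ by $u(t_0t,R(t_0)x)$, where $R(t)=\mathfrak s(1/t)^{-1/2}$. The function $R$ is increasing, so $M$ grows by at most a fixed factor. The measure $\mu$ becomes the probability measure $t_0^{-\alpha'}d\mu/\mathfrak s(1/t_0)$. Its mean is nonincreasing in $t_0$, hence at least some $\alpha_0=\alpha_0(\mu,T)>0$. By Jensen's inequality, the rescaled symbol satisfies

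$$r^{\alpha_0}\le\mathfrak s(r)\le2r^\alpha,\qquad r\ge1. \tag{3.2}$$

We work on the time interval $(0,1)$ under (3.2), with constants independent of $\Omega$. Fix $\omega_0\in(\pi/2,\pi)$ with $\alpha\omega_0<\pi/2$. Then

$$\operatorname{Re}\mathfrak s(z)\ge c\,\mathfrak s(|z|)\ge c\,|\mathfrak s(z)|,\qquad|\arg z|<\omega_0. \tag{3.3}$$

**Lemma 3.1.** *Let $\omega=\min\{G,j\}^\sigma$. For complex $p\in D(L)$, the number $\int_\Omega\omega\,Lp\,\bar p\,dx$ lies in the sector $|\arg z|\le\arcsin\sigma$.*

*Proof.* We may assume $N\ge3$. Put $G_j=\min\{G,j\}$ and $\mathbf g=DG_j/G_j$. For $p\in C_c^\infty(\Omega)$ set
$$X=\int\omega(ADp|Dp),\qquad Y=\int\omega|p|^2(A\mathbf g|\mathbf g),\qquad Z=Z_1+iZ_2=\int\omega\,\bar p\,(ADp|\mathbf g).$$
Then $|Z|^2\le XY$. Testing the supersolution $G_j$ with $G_j^{\sigma-1}|p|^2$ gives $2Z_1\ge(1-\sigma)Y$. In particular $Y\le CX$. So both inequalities extend to $p\in H_0^1(\Omega)$, and $\omega p\in H^1_0(\Omega)$.

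The number in question equals $X+\sigma Z$. If $Y>0$, then
$$X+\sigma Z_1\ge\frac{Z_1^2+Z_2^2}Y+\sigma Z_1\ge\frac{Z_2^2}Y+\frac{1-\sigma^2}4Y\ge\sqrt{1-\sigma^2}\,|Z_2|.$$
The case $Y=0$ is trivial. ∎

**Proposition 3.1.** *There are $\gamma'\in(-1,\gamma)$ and $\epsilon>0$ such that, for every $x_0\in\mathbb R^N$, the operator $\mathcal C$ has norm at most $\varkappa^{-1/2}$ on*
$$\mathcal X=L_2\big((0,1)\times\Omega,\ (1-t)^{\gamma'}G^\sigma e^{-\epsilon|x-x_0|}\big).$$

*Proof.* We first show that $\|\mathcal C\|\le1$ for the weight $\rho_0=(1-t)^\gamma G^\sigma$. Let $y\in C_c^\infty((0,1);L_2(\Omega))$ and $p=(B+L)^{-1}y$. As a function of $s=1-t$, extended by zero, $p$ belongs to $C_c^\infty([0,\infty);D(L))$.

Fix $\alpha'\in(0,\alpha]$ and put $b'=b+(\alpha-\alpha')/2$, so that $\gamma=2b'+\alpha'-1$. Let $\mathcal D_{\alpha'}$ and $m_{\alpha'}$ be the objects of Section 2.1 for the order $\alpha'$. As $b'>0$, we can write $p(s)=\int\hat p(\eta)s^{-b'-i\eta}d\eta$ with $\hat p$ rapidly decreasing. By (2.1) and Plancherel's theorem,

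$$\int_0^\infty\!\!\int_\Omega s^\gamma\omega\,Lp\,\overline{\mathcal D_{\alpha'}p}\,dx\,ds=2\pi\int_{\mathbb R}\overline{m_{\alpha'}(b'+i\eta)}\int_\Omega\omega\,L\hat p\,\overline{\hat p}\,dx\,d\eta. \tag{3.4}$$

Since $[b',b'+\alpha']\subset[b,b+\alpha]$, formula (2.2) gives $|\arg m_{\alpha'}(b'+i\eta)|\le\theta(b)$. Also $\arcsin\sigma\le\pi/2-\theta(b)$. By Lemma 3.1, (3.4) has nonnegative real part.

Integrating with respect to $\mu$, we obtain $\|Bp-Lp\|\le\|Bp+Lp\|$ in $L_2(s^\gamma\omega)$. Density and the limit $j\to\infty$ prove the claim.

Next let $\mathcal H=L_2(\Omega,G^\sigma e^{-|x-x_0|})$. The maximal function is bounded on $L_2(|x-x_0|^{-a})$, so (F1) gives $\|e^{-\tau L}\|_{\mathcal B(\mathcal H)}\le Ce^{C\tau}$. By (3.2) and (3.3), the symbol of $\mathcal C$ is bounded in $\mathcal B(\mathcal H)$ for $|\arg z|<\omega_0$ and large $|z|$. By (F4), $\mathcal C$ is bounded for the weight $\rho_1=(1-t)^{\alpha-1}G^\sigma e^{-|x-x_0|}$. Now apply (F3) with small $\epsilon$. ∎

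### 3.2. Regularity in time

Write $v=\varphi(u)$ and $\varsigma=(1-\gamma')/2$. By (3.1),

$$\alpha q<2\varsigma. \tag{3.5}$$

Functions on $\Omega$ are extended by zero. For $p\ge0$ we use the Morrey norm
$$|w|_p=\sup_{x_0\in\mathbb R^N,\ 0<r\le1}r^{p-N}\int_{B_r(x_0)}|w|\,dx.$$

**Lemma 3.2.** *The function $v$ is continuous on $(0,1]$ with values in $L_2(\Omega)$, and*

$$|v(1)|_q\le CM,\qquad|v(1)-v(1-h)|_q\le CMh^\varsigma\quad(0<h\le\tfrac12). \tag{3.6}$$

*Proof.* We have $\|l\|_{L_1(0,1)}\le C/\mathfrak s(1)\le C$, so $\|g\|_\infty\le CM$. The weight of $\mathcal X$ has integral at most $C$, and $\mathcal X\subset L_2$. By Proposition 3.1, the equation in Lemma 2.4 is a contraction in $\mathcal X$ as well. Hence $\|e\|_{\mathcal X}\le CM$.

For $\lambda\in(\frac12,1)$ write $u_\lambda(t)=u(\lambda t)$, and similarly for other functions. Then $u_\lambda$ solves the problem with the measure $\lambda^{-\alpha'}d\mu$, which still satisfies (3.2). Thus $\|e_\lambda\|_{\mathcal X}\le CM$. Its equation can be written as
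$$u_\lambda+L(l*S_\lambda v_\lambda)=u_0+l*S_\lambda f_\lambda,$$
where $S_\lambda$ has symbol $\mathfrak s(z)/\mathfrak s(z/\lambda)$. By (3.3) and (F4), $l*$ is bounded on $\mathcal X$ and $\|I-S_\lambda\|_{\mathcal B(\mathcal X)}\le C(1-\lambda)$.

Subtract this equation from (1.2) and apply (2.6). Since $|f-f_\lambda|\le CM(1-\lambda)$, we obtain
$$\|e-e_\lambda\|_{\mathcal X}\le\varkappa^{1/2}\|e-e_\lambda\|_{\mathcal X}+CM(1-\lambda).$$
Letting $\lambda\to1$ gives $\|t\partial_te\|_{\mathcal X}\le CM$, and hence the continuity. By the Cauchy–Schwarz inequality in time,
$$\int_{B_r(x_0)}|e(1)-e(1-h)|^2dx\le CM^2h^{1-\gamma'}r^a,\qquad r\le1.$$
This is the second estimate in (3.6). Averaging over $h$ and using $\|e\|_{\mathcal X}\le CM$ gives the first. ∎

### 3.3. Proof of Theorem 1.1

Let $(S_p)$ be the statement that $|v(1)|_p\le CM$ for the rescaled solution, uniformly in $t_0$. Lemma 3.2 gives $(S_q)$.

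Assume $(S_p)$. Since $R$ is increasing, $(S_p)$ at earlier times and a covering by smaller balls give $|u(t)|_p\le CM$ for all $t\in(0,1]$. Put $v^h=h^{-1}\int_{1-h}^1v\,dt$. From $L(1*v)=k*(g-u)$ and the monotonicity of $k$ we get

$$|Lv^h|_p\le\frac2h\int_0^hk\,dt\ \sup_{0<t\le1}|g(t)-u(t)|_p\le CMh^{-\alpha}. \tag{3.7}$$

Let $\Delta_\tau=\tau Le^{-\tau L}$ and $r,\tau\le1$. By (F1), the averages of $|e^{-\tau L}w|$ and $|\Delta_\tau w|$ over balls of radius $r$ are at most $C\max\{r,\sqrt\tau\}^{-p}|w|_p$. The same holds with $q$ in place of $p$.

Using (3.5), choose $\kappa$ with $q/(2\varsigma)<\kappa<1/\alpha$. Set $h=\tau^\kappa/2$ and $\delta=\min\{\kappa\varsigma-q/2,\,1-\alpha\kappa\}>0$. Write
$$\Delta_\tau v(1)=\Delta_\tau\big(v(1)-v^h\big)+\tau e^{-\tau L}Lv^h.$$
Then (3.6) and (3.7) give

$$r^{-N}\int_{B_r(x_0)}|\Delta_\tau v(1)|\,dx\le CM\tau^\delta\max\{r,\sqrt\tau\}^{-p}\le CM\tau^{\delta/2}r^{-(p-\delta)_+}. \tag{3.8}$$

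Inserting this in

$$v(1)=e^{-L}v(1)+\int_0^1\Delta_\tau v(1)\,\frac{d\tau}\tau \tag{3.9}$$

proves $(S_{(p-\delta)_+})$. After finitely many steps we reach $(S_0)$, which is the $L_\infty$ estimate.

For $p=0$, (3.8) gives $\|\Delta_\tau v(1)\|_\infty\le CM\tau^\delta$. Since $\Delta_{2\tau}=2e^{-\tau L}\Delta_\tau$, (F1) and (3.9) yield the interior Hölder estimate in space. The same bound for $\Delta_\tau v(t)$ holds for $t\in[\frac12,1]$, so $\|v(t)-e^{-\tau L}v(t)\|_\infty\le CM\tau^\delta$. Together with (3.6), this gives
$$\|v(1)-v(1-h)\|_\infty\le CM\big(\tau^\delta+h^\varsigma\tau^{-q/2}\big).$$
The choice $\tau=h^{1/\kappa}$ yields the Hölder estimate in time. It remains to scale back and to use that $\varphi^{-1}$ is Lipschitz. ∎

## 4. Proof of the blow-up result

Throughout this section $N>N_*(\alpha)$, so $N\ge3$. Let $\mathbb H=[0,\infty)\times\mathbb R^N$, with points $(s,x)$, and let $\mathcal S=C_c^\infty(\mathbb H)$. Functions in $\mathcal S$ need not vanish at $s=0$. The operator $\mathcal D$ is a bijection of $\mathcal S$, whose inverse is the Weyl integral of order $\alpha$.

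For each $P\in\mathcal S$, the pair $(u,v)=(\Delta P,\mathcal DP)$ solves $\mathcal Du=\Delta v$. We shall combine such pairs so that $v$ becomes a strongly monotone function of $u$.

### 4.1. Wave packets

A *packet* is a complex function $P\in C_c^\infty((0,\infty)\times(\mathbb R^N\setminus\{0\}))$ which depends only on $s$ and $r=|x|$. For $0\le\lambda<1$ and $0\le\kappa\le2$ define
$$Q_P(s,\lambda,r)=\operatorname{Re}\Big[\big(\Delta P(s,r)-\Delta P(\lambda s,r)\big)\overline{\big(\mathcal DP(s,r)-\mathcal DP(\lambda s,r)\big)}\Big],$$
$$J_P(\kappa,\lambda)=\iint Q_P\,\Big(\frac{r^{2/\alpha}}s\Big)^\kappa\frac{ds\,dr}{sr},\qquad J_P^0(\kappa)=\iint\operatorname{Re}\big[\Delta P\,\overline{\mathcal DP}\big]\Big(\frac{r^{2/\alpha}}s\Big)^\kappa\frac{ds\,dr}{sr}.$$

Suppose $P$ is supported in $I\times I$, where $I\subset(0,\infty)$ is a compact interval. Then

$$|Q_P|\le C(1-\lambda)^2\big(1_I(s)+1_I(\lambda s)\big)1_I(r). \tag{4.1}$$

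For small $\lambda>0$ the regions $s\in I$ and $\lambda s\in I$ are disjoint, and $\mathcal DP(s,r)=0$ in the second. Hence, uniformly in $\kappa$,

$$J_P(\kappa,\lambda)=J_P(\kappa,0)+O(\lambda)+\lambda^\kappa J_P^0(\kappa). \tag{4.2}$$

We call $P$ *good at* $\kappa$ if $\inf_\lambda J_P(\kappa,\lambda)/(1-\lambda)^2>0$. For $\kappa=0$ we also require $J^0_P(0)>0$. By (4.1) and (4.2), the set of $\kappa$ at which $P$ is good is relatively open in $[0,2]$.

**Lemma 4.1.** *For every $\kappa\in[0,2]$ there is a packet which is good at $\kappa$.*

*Proof.* Put $b=1-(\kappa+\alpha)/2\ge-\alpha/2$, so that $\bar b=(\kappa-\alpha)/2$. For $P=g(s)Y(r)$ we have $J_P(\kappa,\lambda)=\operatorname{Re}(\ell_Yq_g(\lambda))$, where
$$\ell_Y=\int\Delta Y\,\overline Y\,r^{2\kappa/\alpha}\frac{dr}r,\qquad q_g(\lambda)=\int\big(g(s)-g(\lambda s)\big)\overline{\big(\mathcal Dg(s)-\mathcal Dg(\lambda s)\big)}\frac{ds}{s^{1+\kappa}}.$$

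Fix a real $\chi\in C_c^\infty(\mathbb R)$ with $\|\chi\|_2=1$. If $\operatorname{Re}z=2\bar b/\alpha$ and $Y=\sqrt\epsilon\,r^{-z}\chi(\epsilon\log r)$, then $\ell_Y\to\ell:=z(z+2-N)$ as $\epsilon\to0$. Since $|q_g(\lambda)|\le C(1-\lambda)^2$, it suffices to find such a $z$ and a function $g\in C_c^\infty(0,\infty)$ with

$$\operatorname{Re}\big(\ell q_g(\lambda)\big)\ge c(1-\lambda)^2,\qquad0\le\lambda<1. \tag{4.3}$$

If $\kappa=0$, we also need $\operatorname{Re}\big(\ell\int g\,\overline{\mathcal Dg}\,ds/s\big)>0$.

When $0\le b<1-\alpha$ we take $z=\frac{N-2}2(1-e^{i\theta_N(b)})$. This is admissible by (2.5), and $\arg\ell=\pi/2+\theta_N(b)$.

*Case 1: $b<0$, or $0\le b<1-\alpha$ and $\theta_N(b)\ge\pi\alpha/2$.* Here $\bar b>0$. Write $g'(s)=\int\hat g(\eta)s^{-b-i\eta}d\eta$. By (2.1) and Plancherel's theorem,
$$q_g(\lambda)=2\pi\int|\hat g(\eta)|^2\,\Xi_\lambda(\eta)\,d\eta,\qquad\Xi_\lambda(\eta)=I_\lambda(\bar b+\alpha-i\eta)\,\overline{m(b+i\eta)\,I_\lambda(\bar b-i\eta)}.$$
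The quotient $\Xi_\lambda(\eta)/(1-\lambda)^2$ extends continuously to $[0,1]\times\mathbb R$ and grows at most polynomially in $\eta$. The choice $g=\sqrt\epsilon\,s^{1-b-i\eta}\chi(\epsilon\log s)$ concentrates $|\hat g|^2$ at any prescribed $\eta$. So we only need one $\eta$ with $\operatorname{Re}(\ell\,\Xi_\lambda(\eta))\ge c(1-\lambda)^2$ for all $\lambda$.

If $b<0$, then $m(b)<0$. Take $\eta=0$, and take $\operatorname{Im}z$ so large that $\operatorname{Re}\ell<0$.

Otherwise take $\eta$ from Lemma 2.2. Lemma 2.3 gives
$$-\frac\pi2+\theta_N(b)\le\arg\big(\ell\,\Xi_\lambda(\eta)\big)\le\frac\pi2+\theta_N(b)-\vartheta(b,\eta)<\frac\pi2.$$
Since $|\Xi_\lambda(\eta)|\ge c(1-\lambda)^2$, this proves (4.3).

*Case 2: all remaining $b$.* This case includes $\kappa=0$. We can arrange that $\operatorname{Re}(\ell e^{-i\pi\alpha/2})>0$. For $\bar b>0$ this holds because $\theta_N(b)<\pi\alpha/2$. For $\bar b<0$ take $z$ real. For $\bar b=0$ take $z=-i\zeta$ with small $\zeta>0$.

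On the whole line, $\mathcal De^{-i\omega y}=(i\omega)^\alpha e^{-i\omega y}$. Let $F\neq0$ be a Schwartz function composed of these waves with $1\le\omega\le2$. By Plancherel's theorem, $\Theta_0:=\operatorname{Re}\big(\ell\int F\,\overline{\mathcal DF}\big)>0$, and
$$\Theta(h):=\operatorname{Re}\Big(\ell\int\big(F(y)-F(y-h)\big)\overline{\big(\mathcal DF(y)-\mathcal DF(y-h)\big)}dy\Big)\ge c\min\{h^2,1\}.$$
Both properties are stable under small perturbations in $H^2(\mathbb R)$. We may therefore assume $F\in C_c^\infty(\mathbb R)$.

Put $g(s)=F((s-1)/\epsilon)$ and $h=(1-\lambda)/\epsilon$. If $s=1+\epsilon y$, then $(\lambda s-1)/\epsilon=y-h(1+\epsilon y)$. For large fixed $h_0$ and small $\epsilon$ it follows that
$$\epsilon^{\alpha-1}\operatorname{Re}\big(\ell q_g(\lambda)\big)=\begin{cases}\Theta(h)+O_{h_0}(\epsilon h^2),&h\le h_0,\\ (1+\lambda^\kappa)\big(\Theta_0+O(\epsilon)\big)+O(h_0^{-1}),&h\ge h_0.\end{cases}$$
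In the second line we split the integral as in (4.2) and used $|\mathcal DF(y)|\le C/|y|$. The term $\lambda^\kappa$ is absent when $\lambda=0$.

Choosing $h_0$ large and then $\epsilon$ small gives (4.3). The additional condition for $\kappa=0$ follows from $\Theta_0>0$. ∎

### 4.2. A duality argument

Let $\delta_\tau(s,x)=(e^{2\tau/\alpha}s,e^\tau x)$, and let $\Sigma$ be the closed unit hemisphere in $\mathbb H$. The map $(\tau,\omega)\mapsto\delta_\tau\omega$ identifies $\mathbb R\times\Sigma$ with $\mathbb H^*=\mathbb H\setminus\{0\}$. Let $d$ be the Riemannian distance on this cylinder, and let $\tau_p$ be the first coordinate of $p$.

For $p\ne q$ in $\mathbb H^*$ write $[u]=u(p)-u(q)$ and $d=d(p,q)$. For $u,v\in\mathcal S$ put
$$\langle u,v\rangle(p,q)=\frac{1+d}{d^2}\int_{\mathbb R}[u\circ\delta_\tau]\,[v\circ\delta_\tau]\,d\tau.$$

This expression is invariant under simultaneous dilation of $p$ and $q$. We compactify the space of pairs modulo dilations by adding the unit tangent vectors, as limits for $d\to0$, and one point $\infty$, as the limit for $d\to\infty$. Call the resulting compact space $\mathcal K$.

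Then $\langle u,v\rangle\in C(\mathcal K)$. At a tangent vector, the difference quotients become derivatives. At $\infty$ the value is $u(0)v(0)$, because $u(\delta_\tau\omega)=u(0)1_{\tau<0}+O(e^{-|\tau|})$.

Let $u^\sharp(\tau)$ be the maximal length of the cylinder gradient of $u$ on $\{\tau\}\times\Sigma$. Integration along geodesics gives

$$|\langle u,v\rangle|\le(1+d)\|u^\sharp\|_2\|v^\sharp\|_2,\qquad|\langle u,v\rangle|\le2(1+d^{-1})\|u^\sharp\|_1\|v\|_\infty. \tag{4.4}$$

These bounds also hold with absolute values inside the integral.

**Proposition 4.1.** *There are finitely many real $P_i\in\mathcal S$ such that $\sum_i\langle\Delta P_i,\mathcal DP_i\rangle>0$ everywhere on $\mathcal K$.*

*Proof.* Suppose not. By the Hahn–Banach theorem there is a probability measure $\mathfrak m$ on $\mathcal K$ such that $\mathcal E(u,v)=\int\langle u,v\rangle\,d\mathfrak m$ satisfies

$$\mathcal E(\Delta P,\mathcal DP)\le0\qquad\text{for all real }P\in\mathcal S. \tag{4.5}$$

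We shall deduce that $\mathfrak m=0$. Let $\mathcal V\subset\mathcal K$ consist of the pairs with equal $x$-coordinates and the tangent vectors parallel to $\partial_s$.

**Step 1: $\mathfrak m$ is carried by $\mathcal V$.** For $v\in\mathcal S$ and smooth $a\in W^1_\infty(\mathbb H)$, the formulas above define a Borel function $\langle a,v\rangle$ on $\mathcal K$. It is bounded by $C_v\|a\|_{W^1_\infty}$.

Let $\psi\in C_c^\infty(\mathbb R^N)$ satisfy $D\psi(0)=0$, and let $\chi\in C_c^\infty([0,\infty))$ equal $1$ near $0$. For $R\ge1$ put $P_R=\chi(s/R)\psi(x)$. Then
$$u_R:=\Delta P_R=\chi(s/R)\Delta\psi,\qquad v_R:=\mathcal DP_R=R^{-\alpha}(\mathcal D\chi)(s/R)\,\psi.$$
The functions $u_R^\sharp$ and $R^\alpha v_R^\sharp$ are at most $Ce^\tau$ and vanish for $e^\tau>CR^{\alpha/2}$. Their $L_1$ and $L_2$ norms are therefore $O(R^{\alpha/2})$.

By (4.4), $\langle u,v_R\rangle\to0$ uniformly for each $u\in\mathcal S$. Also by (4.4), $\langle u_R,v_R\rangle$ is uniformly bounded and tends to zero at each pair and at $\infty$.

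It tends to zero at each tangent vector too. Indeed, since $D\psi(0)=0$, we have $\sup_\tau e^\tau|D\psi(e^\tau x)|<\infty$ for every $x$. So the derivative of $v_R\circ\delta_\tau$ along a fixed tangent vector is $O(R^{-\alpha})$ uniformly in $\tau$, while $\|u_R^\sharp\|_1=O(R^{\alpha/2})$.

Insert $P+cP_R$ in (4.5) and let $R\to\infty$. Dominated convergence gives
$$\mathcal E(\Delta P,\mathcal DP)+c\,\mathcal E(\Delta\psi,\mathcal DP)\le0\qquad\text{for all }c\in\mathbb R.$$
Hence $\mathcal E(\Delta\psi,v)=0$ for all $v\in\mathcal S$.

Every $a\in C_c^\infty(\mathbb R^N)$ is a $W^1_\infty$ limit of such functions $\Delta\psi$. To see this, subtract a linear function from the Newtonian potential of $a$, and cut off at a large radius. Thus $\mathcal E(a,v)=0$ for all such $a$, and in particular
$$2\mathcal E(a,av)-\mathcal E(a^2,v)=0.$$
Now $2[a][av]-[a^2][v]=[a]^2(v(p)+v(q))$. Take $v\ge0$ with $v(0)>0$, take $a=1+x_i$ near the origin, and sum over $i$. The resulting integrand is nonnegative, and it is positive on $\mathcal K\setminus\mathcal V$. This proves Step 1.

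**Step 2: superposition of packets.** Let $\mathcal V_0$ be $\mathcal V$ without the elements on the axis $x=0$ and without the tangent vectors at $s=0$. We show that $\mathfrak m(\mathcal V_0)=0$.

By Lemma 4.1 there are finitely many packets $P_j$ and a smooth partition of unity $\chi_j$ on $[0,2]$ such that $P_j$ is good on $\operatorname{supp}\chi_j$, with uniform constants. For $\epsilon>0$ set
$$\kappa(\xi)=\min\{2,(-\epsilon\xi)_+\},\qquad w(\xi)=\exp\int_0^\xi\kappa,\qquad w_j(\xi)=\chi_j(\kappa(\xi))\,w(\xi).$$
Let $P_j^\xi(s,x)=e^{\alpha\xi/2}P_j(e^{-\xi}s,x)$. On $\mathcal V$ consider
$$\mathcal W=\sum_j\int_{\mathbb R}\operatorname{Re}\big\langle\Delta P_j^\xi,\overline{\mathcal DP_j^\xi}\big\rangle\,w_j(\xi)\,d\xi.$$
The integrands vanish on $\mathcal V\setminus\mathcal V_0$.

Up to order, a pair in $\mathcal V_0$ has the form $p=(e^\xi,x)$, $q=(\lambda e^\xi,x)$ with $|x|=1$ and $0\le\lambda<1$. A change of variables gives $\mathcal W=(1+d)d^{-2}W$, where
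$$W=\sum_j\iint Q_{P_j}(s,\lambda,r)\,w_j\Big(\xi+\log\frac{r^{2/\alpha}}s\Big)\frac{ds\,dr}{sr}.$$

The weight $w$ is nondecreasing and at most $C_\epsilon\min\{e^{2\xi},1\}$. By (4.1), the integral of the absolute values is at most $C_\epsilon(1-\lambda)^2\min\{e^{2\xi},1\}$. Dilating $p$ onto $\Sigma$ and comparing $s$-coordinates shows that $(1-\lambda)\min\{e^\xi,1\}\le C\min\{d,1\}$. So the integral defining $\mathcal W$ converges absolutely, with a uniform bound on $\mathcal V$. Fubini's theorem and (4.5), applied to real and imaginary parts, give $\int_{\mathcal V}\mathcal W\,d\mathfrak m\le0$.

It remains to prove that, for small $\epsilon$,

$$W\ge c(1-\lambda)^2w(\xi). \tag{4.6}$$

This makes $\mathcal W$ positive on $\mathcal V_0$, including the tangent vectors, which correspond to $\lambda\to1$.

Write $\kappa=\kappa(\xi)$. As $\epsilon\to0$,
$$w_j(\xi+y)=w(\xi)\big(\chi_j(\kappa)e^{\kappa y}+o(1)\big),$$
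uniformly in $\xi$ and locally uniformly in $y$. Hence, for any fixed $\lambda_0>0$ and $\lambda\ge\lambda_0$,
$$W=w(\xi)\Big(\sum_j\chi_j(\kappa)J_{P_j}(\kappa,\lambda)+o(1)(1-\lambda)^2\Big).$$
This gives (4.6) in that range.

For $\lambda\le\lambda_0$, with $\lambda_0$ small, we split the integral as in (4.2). With $\xi'=\xi+\log\lambda$ and $\kappa'=\kappa(\xi')$,
$$W=w(\xi)\Big(\sum_j\chi_j(\kappa)J_{P_j}(\kappa,0)+O(\lambda_0)+o(1)\Big)+w(\xi')\Big(\sum_j\chi_j(\kappa')J^0_{P_j}(\kappa')+o(1)\Big).$$
The second term is absent if $\lambda=0$. The first sum has a positive lower bound. The second sum is bounded, and it has a positive lower bound for $\kappa'$ in some interval $[0,\kappa_1]$. If $\kappa'>\kappa_1$, then $w(\xi')\le\lambda_0^{\kappa_1/2}w(\xi)$ for small $\epsilon$. Choosing first $\lambda_0$ and then $\epsilon$ small proves (4.6).

**Step 3: the boundary and the axis.** The functionals $g'(0)$ and $(\mathcal Dg)'(0)$ on $C_c^\infty([0,\infty))$ are linearly independent. Choose $g_1$ and $g_2$ on which they take the values $(1,0)$ and $(0,1)$. Let $\psi\ne0$ be a radial function in $C_c^\infty(\mathbb R^N\setminus\{0\})$, and put $P=g_1\psi+g_2\Delta\psi$.

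This function vanishes near the axis, and $\partial_s\Delta P=\partial_s\mathcal DP=\Delta\psi$ at $s=0$. By (4.5), the tangent vectors at $s=0$ carry no mass.

Finally take $P=\zeta(x)\big(\mathcal D^{-1}g_1+|x|^2g_1/(2N)\big)$, where $\zeta$ is a cut-off function equal to $1$ near $0$. On the axis, $\Delta P=\mathcal DP=g_1$. Hence $\langle\Delta P,\mathcal DP\rangle>0$ at all remaining elements of $\mathcal V$. By (4.5), $\mathfrak m=0$, a contradiction. ∎

### 4.3. A singular solution with finitely many components

**Lemma 4.2.** *There are smooth maps $u,v:\mathbb H^*\to\mathbb R^n$ with $\mathcal Du=\Delta v$ and*

$$([u]\,|\,[v])\ge c\,d^2,\qquad|[u]|+|[v]|\le Cd\qquad\text{for all }p,q\in\mathbb H^*. \tag{4.7}$$

*Moreover, for some $\tau_0>0$, the maps $u\circ\delta_{\tau_0}-u$ and $v\circ\delta_{\tau_0}-v$ are constant.*

*Proof.* Let $U=(\Delta P_i)_i$ and $V=(\mathcal DP_i)_i$, with $P_i$ from Proposition 4.1. Positivity at $\infty$ gives $c_0:=(U(0)|V(0))>0$. For $j\in\mathbb Z$ put
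$$U_j=U\circ\delta_{\epsilon j}-U(0)1_{j<0},\qquad V_j=V\circ\delta_{\epsilon j}-V(0)1_{j<0}.$$
Then $\mathcal DU_j=\Delta V_j$.

A Riemann sum with step $\epsilon$ differs from the integral by at most $\epsilon$ times the $L_1$ norm of the derivative of the integrand. The generator of $\delta_\tau$ preserves $\mathcal S$. So (4.4) allows us to fix $\epsilon>0$ with

$$\sum_j([U_j]\,|\,[V_j])\ge\frac{c\,d^2}{1+d}. \tag{4.8}$$

For a large integer $K$ define
$$u=(u^0,\dots,u^{K-1}),\qquad u^i=\sum_{j\equiv i\ (\mathrm{mod}\ K)}U_j,$$
and define $v$ in the same way. The series converge locally smoothly on $\mathbb H^*$. With $\tau_0=\epsilon K$ we have $u^i\circ\delta_{\tau_0}=u^i-U(0)$, and similarly for $v$. This gives the upper bound in (4.7). Since $\sum_j|\partial_sU_j|\le C/(s+|x|^{2/\alpha})$, we may apply $\mathcal D$ termwise, so $\mathcal Du=\Delta v$.

For the lower bound assume $\tau_p\le\tau_q$. Let $n_i$ be the number of $j\equiv i$ with $-\tau_q\le\epsilon j<-\tau_p$, and put $\mathbf n=(n_i)_i$. Then
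$$\sum_i\big|[u^i]-n_iU(0)\big|+\sum_i\big|[v^i]-n_iV(0)\big|\le C,$$
with $C$ independent of $K$. Hence $([u]|[v])\ge c_0|\mathbf n|^2-C|\mathbf n|-C$.

As $|\mathbf n|^2\ge\sum_in_i\ge(d-C)/\epsilon$, there is $d_0$, independent of $K$, such that
$$([u]|[v])\ge\frac{c_0}2|\mathbf n|^2\ge\frac{c\,d^2}K\qquad\text{for }d\ge d_0.$$

Now let $d\le d_0$. Then $|[U_j]|+|[V_j]|\le Cd\,e^{\tau_p+\epsilon j}$, and these differences vanish for $\tau_p+\epsilon j>C$. The products with distinct indices $j\equiv j'$ therefore contribute at most $Cd^2e^{-\epsilon K}$ to $([u]|[v])$. For large $K$ they are absorbed by (4.8). ∎

### 4.4. Proof of Theorem 1.2

We first construct $\varphi$. Put $e=v+u$. By (4.7), $e$ is a smooth bi-Lipschitz embedding of the cylinder, and
$$|[v-u]|^2=|[e]|^2-4([u]|[v])\le\varkappa^2|[e]|^2\qquad\text{for some }\varkappa<1.$$

Extend $U$ and $V$ to functions in $C_c^\infty(\mathbb R^{N+1})$. The series defining $u$ and $v$ then extend across $s=0$. The inequalities (4.7) persist on $\mathbb R\times\Sigma'$ for a slightly larger open cap $\Sigma'$. For bounded $d$ this follows from periodicity and compactness. For large $d$ the previous proof applies.

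Thus $\mathcal M=e(\mathbb R\times\Sigma')$ is a submanifold invariant under a translation, and $e(\mathbb H^*)$ is compact modulo this translation. Let $O_\rho$ be the $\rho$-neighbourhood of $e(\mathbb H^*)$. For small $\rho$, the nearest point projection $\Pi:O_\rho\to\mathcal M$ is smooth with bounded derivatives. Its Lipschitz constant tends to $1$ as $\rho\to0$.

Fix $\rho$ so that $\Psi_0=(v-u)\circ e^{-1}\circ\Pi$ has Lipschitz constant less than $1$ on $O_\rho$. Extend $\Psi_0$ to $\mathbb R^n$ by Kirszbraun's theorem, and let $\Psi_h$ be the mollification of this extension at scale $h$. Choose a smooth function $\chi$ with bounded derivatives, supported in $O_{\rho/2}$ and equal to $1$ on $e(\mathbb H^*)$.

Since $\Psi_h\to\Psi_0$ in $C^1$ uniformly on $O_{\rho/2}$, the smooth map
$$\Psi=\Psi_h+\chi(\Psi_0-\Psi_h)$$
has Lipschitz constant less than $1$ for small $h$. It satisfies $\Psi(v+u)=v-u$ on $\mathbb H^*$. Define $\varphi$ by
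$$\varphi\Big(\frac{y-\Psi(y)}2\Big)=\frac{y+\Psi(y)}2,\qquad y\in\mathbb R^n.$$
Then $\varphi$ is smooth, Lipschitz and strongly monotone, and $\varphi(u)=v$. After subtracting the constant $\varphi(0)$, we have (H2) and
$$\mathcal Du=\Delta\varphi(u)\quad\text{on }\mathbb H^*.$$

It remains to cut off. Let $\zeta\in C_c^\infty([0,1)\times B_1)$ equal $1$ near the origin, and set
$$\tilde u=\zeta u,\qquad\tilde f=\mathcal D\tilde u-\Delta\varphi(\tilde u).$$
The function $\tilde f$ is smooth on $\mathbb H^*$. Near the origin it equals $-\mathcal D((1-\zeta)u)$. This is smooth too, because $(1-\zeta)u$ is smooth on $\mathbb H$, and $\partial_su$ and all its derivatives are $O(1/s)$ as $s\to\infty$.

Consequently $\tilde u(1-t,x)$ is smooth for $t<1$, and it solves (1.1) with $u_0=0$ and the smooth right-hand side $\tilde f(1-t,x)$. By (4.7) it grows at most logarithmically near $(1,0)$. So it belongs to $L_2(\Omega_1)$ and is the weak solution. Finally, (4.7) gives $|[u]|\ge c\,d$, whence
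$$|\tilde u(1-t,0)|\ge c\log\frac1{1-t}-C.\qquad∎$$

## 5. Appendix

**Lemma 5.1.** *For $0<b<b_0$, the function $\partial_\eta\vartheta(b,\cdot)$ has exactly one zero in $(0,\infty)$. It is positive before this zero and negative after it.*

*Proof.* Fix $\eta>0$ and put $j(x)=\operatorname{Im}H(x+i\eta)$. In the half-plane $\operatorname{Re}\beta>b_0$, the function $\operatorname{Re}H$ is bounded and harmonic. By (2.3), its boundary values are even in $\eta$ and strictly decreasing in $|\eta|$. The Poisson formula gives $j'(x)=-\partial_\eta\operatorname{Re}H>0$ for $x>b_0$. For $0<x<b_0$, the imaginary part of (2.3) gives $j(x)<j(2b_0-x)$. Together these show that

$$j(x)<j(1-\alpha/2)\qquad\text{for }0<x<1-\alpha/2. \tag{5.1}$$

Consider the even function $Z(z)=H(b+z)+H(b-z)$ in the strip $|\operatorname{Re}z|\le x_0:=b+\alpha/2$. Its only poles there are the simple poles $\pm b$. Since $H(\beta)-H(\beta+1)=\alpha/(\beta(\beta+\alpha))$,
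$$Z(x_0+i\eta)=H\Big(2b+\frac\alpha2+i\eta\Big)+H\Big(1-\frac\alpha2-i\eta\Big)-\frac\alpha{\eta^2+\alpha^2/4}.$$
By (5.1), this is not real for $\eta\ne0$. For $\eta=0$ it is negative, because $H(x)<1/x$ for $x>0$.

Stirling's formula gives $H(\beta)=\alpha/(\beta-b_0)+O(|\beta|^{-3})$ in vertical strips. Therefore
$$Z(z)=2\alpha(b_0-b)z^{-2}+O(|z|^{-3}).$$
So $Z$ omits $[0,\infty)$ on the boundary of every sufficiently tall rectangle $|\operatorname{Re}z|\le x_0$, $|\operatorname{Im}z|\le R$. By the argument principle, $Z$ has exactly two zeros in the strip.

Finally, $Z(i\eta)=2\partial_\eta\vartheta(b,\eta)$ is positive at $\eta=0$ and negative for large $\eta$. Since $Z$ is even, the claim follows. ∎

**Proof of Lemma 2.2.** We have $b<b_0$, because $\theta_N(b_0)<\theta(b_0)=\pi\alpha/2$. If $b=0$, then $\vartheta(0,\eta)\to\pi/2$ as $\eta\to0$, and any small $\eta$ works.

Let $b>0$, and put $\eta_0=\frac32(1-\alpha)\le3\bar b$. If $\vartheta(b,\cdot)$ attains its maximum in $(0,\eta_0]$, we are done. Otherwise $\partial_\eta\vartheta(b,\eta_0)>0$ by Lemma 5.1.

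By (2.4), the maximum point of $\vartheta(b',\cdot)$ tends to $0$ as $b'\to0$. Thus $\partial_\eta\vartheta(b_1,\eta_0)=0$ for some $b_1\in(0,b)$, and
$$\vartheta(b_1,\eta_0)=\theta(b_1)>\theta_N(b_1).$$
On $[b_1,b]$ we have $\theta_N\ge\pi\alpha/2$. In view of (2.5), the inequality $\vartheta(\cdot,\eta_0)>\theta_N$ persists up to $b$ once we show the following for $0<b\le b_0$:

$$\partial_b\,\frac{\sin^2(\vartheta(b,\eta_0)/2)}{\bar b}\ge0\qquad\text{whenever }\vartheta(b,\eta_0)\ge\frac{\pi\alpha}2. \tag{5.2}$$

At $\eta=\eta_0$, formula (2.2) gives
$$-\eta_0\partial_b\vartheta-\frac34\vartheta=\frac1{\eta_0}\int_{E_b}F(y/\eta_0)\,dy,\qquad F(Y)=\frac{2Y}{(1+Y^2)^2}-\frac3{4(1+Y^2)}.$$
The derivative $F'$ has the sign of $4+3Y-12Y^2+3Y^3$. So $F$ decreases on a single interval $(Y_1,Y_2)\subset(0,\infty)$, where $Y_1>3/4$ and $Y_2>3$. Since $-\frac34\le(1+Y^2)F\le\frac14$, the negative variation of $F$ satisfies $V_-\le\frac4{25}+\frac3{40}<\frac14$. The positive variation is $V_-+\frac34$, and $\int_0^\infty F=1-\frac{3\pi}8$.

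The function $|E_b\cap[0,y]|-\alpha y$ takes values in $[-\alpha b,\alpha\bar b]$. Integration by parts therefore gives
$$-\eta_0\partial_b\vartheta-\frac34\vartheta\le\alpha\Big(1-\frac{3\pi}8+\frac{(1-\alpha)V_-}{\eta_0}+\frac{3b}{4\eta_0}\Big)\le\frac{3\alpha b}{4\eta_0},$$
where we used $\frac76<\frac{3\pi}8$. As $\alpha\le\vartheta$ and $\bar b\le\eta_0$, we obtain
$$-\eta_0\partial_b\vartheta\le\frac34\vartheta\Big(1+\frac b{\bar b}\Big)=\frac{\eta_0\vartheta}{2\bar b}.$$
Hence $-\bar b\,\partial_b\vartheta\le\tan(\vartheta/2)$, which is (5.2). ∎

**Proof of Lemma 2.3.** The case $\lambda=0$ is clear. Let $\lambda=e^{-Y}$, so that $I_\lambda(x-i\eta)=\int_0^Ye^{-xy+i\eta y}dy$. As a function of $Y$, the real part initially increases and has its least local minimum at $\eta Y=3\pi/2$. Its value there is
$$\frac{x-\eta e^{-3\pi x/(2\eta)}}{x^2+\eta^2},$$
which is positive because $3e^{-\pi/2}<1$. So the argument lies in $(-\pi/2,\pi/2)$. It tends to $0$ as $x\to\infty$, and only the monotonicity remains.

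Put $p=xY$ and $q=\eta Y\le3p$. Then
$$\frac1Y\,\partial_x\arg I_\lambda(x-i\eta)=\frac{\sin q}{2(\cosh p-\cos q)}-\frac q{p^2+q^2}.$$
We must show that
$$2\cosh p\ge2\cos q+q\sin q+p^2\,\frac{\sin q}q.$$
For $q\le2\pi$ this follows from $2\cosh p\ge2+p^2$ and $2\cos q+q\sin q\le2$.

For $q\ge2\pi$ we have $p\ge2$. The right-hand side is then at most
$$\sqrt{q^2+4}+\frac{p^2}6\le3p+\frac13+\frac{p^2}6\le2+\frac43p^2\le2\cosh p.\qquad∎$$
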